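# Finite variation of infinitely divisible processes with stationary increments: a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the probability that an infinitely divisible process with stationary increments has finite variation on an interval, assuming only continuity in probability. The criterion is an integrability condition on the excess arc length of paths under the Lévy measure. For mixed moving averages it becomes an explicit necessary and sufficient condition on the kernel, valid for every driving noise. This closes the gap between the necessary and the sufficient conditions of Basse-O'Connor and Rosiński, and replaces their zero–one laws by an exact formula. We also characterize the semimartingale property, and show that their tail hypothesis is exactly the limit of validity of their criterion for Lévy-driven moving averages.

## 1. Known results

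Put $\psi(y)=y^2\wedge|y|$. A stationary increment mixed moving average (SIMMA) is a process
$$X_t=\int_{\mathbb R\times V}\big(f(t-s,v)-f_0(-s,v)\big)\,W(ds,dv),\qquad t\in\mathbb R. \tag{1}$$
Here $(V,\mathcal V,m)$ is σ-finite, and $W$ is an independently scattered infinitely divisible random measure. Its characteristics are $(b(v),\sigma^2(v),\rho_v)$, relative to $ds\,m(dv)$ and the truncation $[\![x]\!]=x/(1\vee|x|)$.

By [9, Theorem 2.7], $\phi$ is $W$-integrable if and only if $|B(\phi,v)|+K(\phi,v)$ is $ds\,m(dv)$-integrable, where
$$B(y,v)=yb(v)+\int([\![yx]\!]-y[\![x]\!])\,\rho_v(dx),\qquad K(y,v)=y^2\sigma^2(v)+\int(1\wedge y^2x^2)\,\rho_v(dx).$$
We always assume that (1) is well defined. It is then continuous in probability [1, §2].

Basse-O'Connor and Rosiński [1] proved the following.

**Sufficiency** [1, Theorem 3.1]. The paths of $X$ are absolutely continuous if the sections $f(\cdot,v)$ are absolutely continuous and
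$$C_f=\iint\dot f^2\sigma^2\,ds\,dm<\infty,\qquad D_f=\iiint\psi(x\dot f(s,v))\,ds\,\rho_v(dx)\,m(dv)<\infty .$$

**Necessity** [1, Theorem 3.3]. Suppose the noise has infinite variation: for a.e. $v$, either $\sigma^2(v)>0$ or $\int_{-1}^1|x|\rho_v(dx)=\infty$. If $X$ has finite variation, then the sections are absolutely continuous, $C_f<\infty$, and
$$\iint\psi(x\dot f(s,v))\,(1\wedge x^{-2})\,ds\,\rho_v(dx)<\infty\quad\text{for a.e. }v. \tag{2}$$
The weight $1\wedge x^{-2}$ can be dropped under the tail condition
$$\limsup_{r\to\infty}\frac{r\int_{|x|>r}|x|\,\rho_v(dx)}{\int_{|x|\le r}x^2\,\rho_v(dx)}<\infty. \tag{T}$$
If this ratio is bounded uniformly in $r>0$ and $v$, then $D_f<\infty$.

**Zero–one laws** [1, Theorems 3.7 and 3.8]. Finite variation on all bounded intervals has probability 0 or 1. On a fixed interval the same holds under extra hypotheses, but not in general.

The same gap appears in the semimartingale conditions of [2, §4]. Recently Grahovac, Kevei and Sauri [6, §2.2] gave another sufficient condition for absolute continuity. They require finiteness of $D_f$ only over $|x|\le1$, together with
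$$\iiint_{|x|>1}1\wedge\Big(|x|\int_s^{s+1}|\dot f(t,v)|\,dt\Big)\,ds\,\rho_v(dx)\,m(dv)<\infty. \tag{3}$$

For the narrower property of absolute continuity, criteria of a different form are known for stable processes [11, Chapter 11] and for symmetric infinitely divisible processes [3]. Part (b) of Theorems 1 and 2 below overlaps with these. The descriptions of Lévy measures in [8] concern $L^p$, $1<p<\infty$, and UMD spaces, which excludes $BV$. To my knowledge, no necessary and sufficient condition for finite variation was known for general noise, even when $V$ is a single point.

## 2. New results

### 2.1 General processes

Let $X$ be any real infinitely divisible process on $\mathbb R$ that has stationary increments and is continuous in probability. Subtracting $X_0$, assume $X_0=0$. As in [1], take a version that is separable with respect to the dyadic rationals $\mathbb D$, so that its variation can be computed along $\mathbb D$.

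We view $X$ as a random element of $\mathcal E=\{g\in\mathbb R^{\mathbb D}:g(0)=0\}$. By [10, §2.2], it has a unique Lévy measure $\nu$ on $\mathcal E$, which is σ-finite and satisfies $\nu\{0\}=0$. In law,
$$X=\beta_0+G+X^{\mathcal E},\qquad X^A_t:=\int_A g(t)\big[N(dg)-1_{\{|g(t)|\le1\}}\nu(dg)\big]. \tag{4}$$
Here $\beta_0$ is deterministic, $G$ is centered Gaussian, and $N$ is an independent Poisson measure with intensity $\nu$. Put
$$\gamma^2=\sup_n4^n\,\mathbb E G_{2^{-n}}^2 .$$

Write $\Delta_{n,k}g=g(k2^{-n})-g((k-1)2^{-n})$. Let $\|g\|_I$ be the variation of $g$ on $I\cap\mathbb D$, and $\|g\|=\|g\|_{[0,1]}$. Let $H=\{g:\|g\|<\infty\}$. Let $H_{ac}$ consist of those $g$ that agree on $[0,1]\cap\mathbb D$ with an absolutely continuous function.

With $\Phi(y)=\sqrt{1+y^2}-1$, define the **excess length**
$$\ell(g)=\lim_{n\to\infty}2^{-n}\sum_{k=1}^{2^n}\Phi(2^n\Delta_{n,k}g).$$
The limit is increasing, by convexity. It is the length of the graph of $g$ over $[0,1]$, minus 1. We have
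$$\psi/3\le\Phi\le\psi,\qquad \Phi(\|g\|)\le\ell(g)\le\|g\|\le\ell(g)+1. \tag{5}$$

**Theorem 1.** Consider the condition
$$\gamma<\infty\quad\text{and}\quad\int(1\wedge\ell)\,d\nu<\infty. \tag{$*$}$$

(a) If $(*)$ holds, then $\mathbb P(\|X\|<\infty)=e^{-\nu(H^c)}>0$. Otherwise $\mathbb P(\|X\|<\infty)=0$.

(b) $X$ is a.s. absolutely continuous if and only if $(*)$ holds and $\nu(H_{ac}^c)=0$.

(c) $\mathbb E\|X\|<\infty$ if and only if $\gamma<\infty$ and $\int\ell\,d\nu<\infty$.

A single step of size $x$ has $\ell=|x|$. So for Lévy processes, (a) is the classical criterion.

### 2.2 Mixed moving averages

Let $\Sigma_v$ be the closed set of points that have no neighbourhood on which $f(\cdot,v)$ is a.e. equal to a function of finite variation. Off $\Sigma_v$, the distributional derivative of $f(\cdot,v)$ is a Radon measure. Let $\dot f(\cdot,v)$ be its density, and let $S_v$ be the total variation measure of its singular part. For $x\ne0$, define a Borel measure on $\mathbb R$ by
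$$\Lambda_{x,v}(I)=\int_I\psi(x\dot f(s,v))\,ds+|x|S_v(I)\quad\text{if }I\cap\Sigma_v=\emptyset,$$
and $\Lambda_{x,v}(I)=\infty$ otherwise. With $I_j=(j,j+1]$, put
$$\boxed{\,J_f=\int_V\int_{\mathbb R}\sum_{j\in\mathbb Z}\big(1\wedge\Lambda_{x,v}(I_j)\big)\,\rho_v(dx)\,m(dv).\,}$$
In $C_f$, interpret $\int\dot f(s,v)^2ds$ as $\infty$ unless $f(\cdot,v)$ is a.e. equal to a locally absolutely continuous function. We use $0\cdot\infty=0$ and write $\lambda$ for Lebesgue measure.

**Theorem 2.** Let $X$ be any process of the form (1).

(a) If $C_f+J_f<\infty$, then for every $T>0$,
$$\mathbb P\big(X\text{ has finite variation on }[0,T]\big)=\exp\Big(-\int_V\rho_v(\mathbb R)\,\lambda(\Sigma_v+[0,T])\,m(dv)\Big).$$
Otherwise this probability is 0. In particular, $X$ has finite variation a.s. if and only if
$$C_f<\infty,\qquad J_f<\infty,\qquad \Sigma_v=\emptyset\ \text{ for a.e. }v\text{ with }\rho_v\neq0. \tag{6}$$

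(b) $X$ is a.s. absolutely continuous if and only if (6) holds and $S_v=0$ for a.e. $v$ with $\rho_v\ne0$.

(c) The variation of $X$ on $[0,1]$ is integrable if and only if $C_f<\infty$ and $\iint\Lambda_{x,v}(\mathbb R)\,\rho_v(dx)\,m(dv)<\infty$.

No tail, symmetry or infinite variation assumption is made on the noise. The kernel may have jumps and a singular continuous part.

For absolutely continuous kernels the integral in (c) is $D_f$. Thus the sufficient condition of [1] characterizes *integrable* variation.

Both zero–one laws of [1] follow from (a), since $\lambda(\Sigma_v+[0,T])\ge T$ when $\Sigma_v\neq\emptyset$. In the example of [1, Remark 3.9], where $\Sigma=[0,1]$ and $\rho=\delta_1$, the probability was shown to lie in $[e^{-2},1-e^{-2}]$. By (a) it equals $e^{-2}$.

The next result shows that the gap in [1] cannot be closed by weakening (T).

**Theorem 3.** Let $W$ be any Lévy process without Gaussian part whose Lévy measure $\rho\neq0$ violates (T). There are Lipschitz kernels $f_1,f_2$ with equimeasurable derivatives such that:

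- $\int f_1(t-s)\,dW_s$ is a.s. absolutely continuous;
- $\int f_2(t-s)\,dW_s$ has a.s. infinite variation on every interval.

Both kernels satisfy (2), and both have $D_f=\infty$.

For such noise, no condition on the distribution of $\dot f$ alone can characterize finite variation.

Finally, let $\mathbb F^W$ be the usual augmentation of the filtration generated by the restrictions of $W$ to $(-\infty,t]\times V$, $t\ge0$.

**Theorem 4.** In (1), let $\mathcal V$ be countably generated, let each $f(\cdot,v)$ be càdlàg, and let $f(s,v)=f_0(s,v)=0$ for $s<0$. Then $(X_t)_{t\ge0}$ has a modification that is an $\mathbb F^W$-semimartingale if and only if
$$\int_VK(f(0,v),v)\,m(dv)<\infty \tag{7}$$
and the kernel $\hat f(s,v)=f(s,v)-f(0,v)1_{\{s\ge0\}}$ satisfies (6).

Our use of dyadic increments and $L^1$ estimates follows [1]. There are two additional ideas. First, we truncate the Lévy measure by the variation of the path. This destroys stationarity, which we recover by comparing two nested windows. Second, we show that stationarity prevents independent paths of infinite variation from cancelling.

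## 3. Three lemmas

For $u\in\mathbb D$, let $\theta_ug=g(\cdot+u)-g(u)$. This is a linear bijection of $\mathcal E$. By uniqueness of the Lévy–Khintchine triplet, it preserves $\nu$ and the law of $G$. Moreover,
$$\int(1\wedge g(u)^2)\,\nu(dg)\to0\qquad(u\to0). \tag{8}$$
To see this, integrate the inequality $\int(1-\cos zg(u))\,d\nu\le-\log|\mathbb Ee^{izX_u}|$ over $z\in[0,1]$ and use continuity in probability.

The second half of the next proof is a discrete averaging argument in the spirit of de Bruijn's work on difference properties [4].

**Lemma 5 (no cancellation).** Let $\mu$ be either $\nu$, or the law on $\mathcal E$ of any process with stationary increments that is continuous in probability. If $h\in\mathcal E$ and $\mu(h+H)>0$, then $h\in H$.

*Proof.* In both cases $\mu$ is $\theta_u$-invariant and satisfies (8). We first show that
$$F\circ\theta_u\to F\ \text{ in }L^2(\mu)\text{ as }u\to0,\qquad\text{for every }F\in L^2(\mu). \tag{9}$$
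Suppose $F$ is a bounded Lipschitz function of finitely many coordinates. Since $(\theta_ug)(t)-g(t)=(\theta_tg)(u)-g(u)$, invariance gives
$$\int|F\circ\theta_u-F|^2d\mu\le C\int(1\wedge g(u)^2)\,d\mu\to0.$$
The square integrable functions of this kind are dense in $L^2(\mu)$. For $\mu=\nu$, this follows by using Lipschitz cutoffs and the sets $\{\max_{i\le k}|g(t_i)|>1/k\}$, where $(t_i)$ enumerates $\mathbb D$. These sets have finite measure and exhaust $\mathcal E\setminus\{0\}$. Composition with $\theta_u$ is an isometry, so (9) follows.

Choose $M<\infty$ and $A\subset\{g:\|g-h\|\le M\}$ with $0<\mu(A)<\infty$. Apply (9) to $1_A$. We obtain $\delta=2^{-n_0}\le1/2$ such that, for each dyadic $u\in[0,\delta]$, some $g\in A$ has $\theta_ug\in A$. Writing $\theta_uh-h=\theta_u(h-g)+(\theta_ug-h)$ gives
$$\|\theta_uh-h\|_{[0,1-\delta]}\le2M,\qquad u\in[0,\delta]\cap\mathbb D. \tag{10}$$
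In particular, $|h(t+\delta)-h(t)|\le c:=|h(\delta)|+2M$ for dyadic $t\in[0,1-\delta]$.

Let $n\ge n_0$ and $q=2^n\delta$. For $1\le k\le2^n-q$ and $t=(k-1)2^{-n}$,
$$\Delta_{n,k}h=\frac1q\sum_{j=0}^{q-1}\Delta_{n,k}(h-\theta_{j2^{-n}}h)+\frac{h(t+\delta)-h(t)}q .$$
Sum the absolute values over $k$ and let $n\to\infty$. This gives $\|h\|_{[0,1-\delta]}\le2M+c/\delta$. By (10), $\|h\|_{[\delta,1]}=\|\theta_\delta h\|_{[0,1-\delta]}$ is finite too. The two intervals cover $[0,1]$. ∎

The next two lemmas are standard; the first is a weak form of the estimates of Marcus and Rosiński [7].

**Lemma 6.** (i) If $I=\int\psi(\phi)\,d\nu<\infty$, then $\mathbb E|\int\phi\,d(N-\nu)|\le\sqrt I+2I$.

(ii) Let $Z$ be a symmetric infinitely divisible real variable with Lévy measure $\mu$ and $\mathbb E|Z|\le c$. Then $\int\psi\,d\mu$ is bounded by a constant depending only on $c$.

*Proof.* (i) Use the $L^2$ isometry on $\{|\phi|\le1\}$ and the triangle inequality on $\{|\phi|>1\}$.

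(ii) Write $\mathbb Ee^{izZ}=e^{-\Psi(z)}$. For $0\le z\le z_0=1/(2c)$ we have $1-e^{-\Psi(z)}\le1/2$. Hence $\Psi(z)\le2\,\mathbb E(1-\cos zZ)$ on this range, and
$$\int\!\!\int_0^{z_0}\frac{1-\cos zx}{z^2}\,dz\,\mu(dx)\le2\,\mathbb E\int_0^\infty\frac{1-\cos zZ}{z^2}\,dz\le\pi c.$$
The inner integral on the left is at least $c'\psi(x)$, where $c'>0$ depends only on $z_0$. ∎

**Lemma 7.** Let $Z$ be a symmetric infinitely divisible vector in a finite-dimensional normed space, with Lévy measure $\mu$. Suppose $\mathbb P(|Z|>a)\le1/4$. Then $\mu\{|x|>2a\}\le\log2$. If also $\mu\{|x|>r\}=0$, then $\mathbb E|Z|\le2(a+r)$.

*Proof.* Embed $Z=Z_1$ in a Lévy process. Lévy's inequality gives $\mathbb P(\sup_{t\le1}|Z_t|>a)\le1/2$. A jump larger than $2a$ forces this event, so $1-\exp(-\mu\{|x|>2a\})\le1/2$.

Now suppose the jumps are bounded by $r$. Let $\tau_0=0$ and $\tau_{i+1}=\inf\{t>\tau_i:|Z_t-Z_{\tau_i}|>a\}$. The displacement during each $[\tau_i,\tau_{i+1}]$ is at most $a+r$. By the strong Markov property,
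$$\mathbb P(|Z_1|>j(a+r))\le\mathbb P(\tau_j<1)\le2^{-j}.$$
Sum over $j\ge0$. ∎

## 4. Proof of Theorem 1

We use representation (4). If $0<\nu(A)<\infty$, we can write
$$X=Y+\sum_{i=1}^{N(A)}g_i, \tag{11}$$
where $Y,N(A),g_1,g_2,\dots$ are independent and each $g_i$ has law $\nu|_A/\nu(A)$.

**Step 1: an upper bound.** Let $A\subset H^c$ have finite positive measure. Then $\nu(A\cap(h+H))=0$ for every $h\in\mathcal E$. Indeed, the set is empty if $h\in H$, and Lemma 5 applies if $h\notin H$.

Conditioning in (11) on everything except $g_1$ gives $\mathbb P(X\in H,\ N(A)\ge1)=0$. Letting $A\uparrow H^c$, we obtain
$$\mathbb P(X\in H)\le\mathbb P(N(H^c)=0)=e^{-\nu(H^c)}. \tag{12}$$

**Step 2: $(*)$ implies equality in (12).** Let $U=\{\|g\|\le1\}$. By $(*)$ and (5), $\nu(U^c)<\infty$ and $\int_U\ell\,d\nu<\infty$. Therefore
$$X=\beta+G+X^U+\Pi, \tag{13}$$
where $\beta$ is deterministic and $\Pi$ is the sum of the finitely many points of $N$ in $U^c$. Stationarity and monotone convergence give
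$$\mathbb E\|G\|=\sup_n2^n\,\mathbb E|G_{2^{-n}}|=\sqrt{2/\pi}\,\gamma. \tag{14}$$

Let $A\subset U$. For $t\in[0,1]$ we have $X^A_t=\int_Ag(t)\,d(N-\nu)$. By (5), the average over $1\le k\le 2^n$ of $\int_A\psi(2^n\Delta_{n,k}g)\,d\nu$ is at most $L_A:=3\int_A\ell\,d\nu$. Lemma 6(i) and Jensen's inequality yield
$$\mathbb E\|X^A\|=\lim_n2^{-n}\sum_k\mathbb E|2^n\Delta_{n,k}X^A|\le\sqrt{L_A}+2L_A. \tag{15}$$

Thus $X-\beta\in H$ a.s. on the event $\{N(H^c)=0\}$, which has probability $e^{-\nu(H^c)}>0$. Lemma 5, applied to the law of $X$, gives $\beta\in H$. Hence equality holds in (12).

**Step 3: $\mathbb P(X\in H)>0$ implies $(*)$.** By (12), $\nu(H^c)<\infty$.

By Fubini's theorem, each independent summand of $X$ lies in some coset of $H$ with positive probability. So the difference of two independent copies of that summand lies in $H$ with positive probability. For the summand $G$, the Gaussian zero–one law and Fernique's theorem [5] then give $\mathbb E\|G\|<\infty$. Hence $\gamma<\infty$, by (14).

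Let $Y^A=X^A-\tilde X^A$, where $\tilde X^A$ is built from an independent copy of $N$. We have just seen that $\mathbb P(Y^H\in H)>0$. Partition $H$ into sets $A_1,A_2,\dots$ of finite measure. Each $Y^{A_i}$ is a finite signed sum of elements of $H$. So $\{Y^H\in H\}$ is a.s. a tail event for the restrictions of the two Poisson measures to the sets $A_i$, and it has probability 1.

Choose $a>0$ with $\mathbb P(\|Y^H\|>a)\le1/8$. Apply Lemma 7 to the vector $(\Delta_{n,k}Y^H)_{1\le k\le2^n}$ with the $\ell^1$ norm, and let $n\to\infty$. This gives $\nu\{2a<\|g\|<\infty\}\le\log2$. Hence $\nu\{\|g\|>2a\}<\infty$.

Now define the two truncations
$$A=\{\|g\|_{[0,1]}\le6a\},\qquad A^*=\{\|g\|_{[-1,2]}\le6a\}.$$
By invariance,
$$\nu(\mathcal E\setminus A^*)\le3\nu\{\|g\|>2a\}<\infty. \tag{16}$$

Both $Y^A+Y^{H\setminus A}$ and $Y^A-Y^{H\setminus A}$ have the law of $Y^H$. Therefore $\mathbb P(\|Y^A\|>a)\le1/4$. Lemma 7 with $r=6a$ gives
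$$\sum_{k=1}^{2^n}\mathbb E|\Delta_{n,k}Y^A|\le14a\qquad\text{for all }n.$$
So for each $n$ there is $j\in\{1,\dots,2^n\}$ with $\mathbb E|2^n\Delta_{n,j}Y^A|\le14a$. By Lemma 6(ii),
$$\int_A\psi(2^n\Delta_{n,j}g)\,\nu(dg)\le C,$$
where $C$ depends only on $a$.

We transfer this bound to every $k\in\{1,\dots,2^n\}$. Put $u=(k-j)2^{-n}\in(-1,1)$. Then $\Delta_{n,k}g=\Delta_{n,j}\theta_ug$, and $g\in A^*$ implies $\theta_ug\in A$. By invariance,
$$\int_{A^*}\psi(2^n\Delta_{n,k}g)\,d\nu\le\int1_A(\theta_ug)\,\psi(2^n\Delta_{n,j}\theta_ug)\,d\nu\le C.$$
Average over $k$ and let $n\to\infty$ to get $\int_{A^*}\ell\,d\nu\le C$. Together with (16), this proves $(*)$ and completes (a).

**Step 4: proof of (b).** The subspace $H_{ac}$ is the $\|\cdot\|$-closure of a countable set, so it is measurable. Modulo functions vanishing on $[0,1]$, it is isometric to $L^1[0,1]$.

Suppose $X\in H_{ac}$ a.s. Then $(*)$ holds by (a). In (11), conditioning on $N(A)=0$ gives $Y\in H_{ac}$ a.s. Conditioning on $N(A)=1$ then gives $g_1\in H_{ac}$ a.s. Hence $\nu(H_{ac}^c)=0$.

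Conversely, assume $(*)$ and $\nu(H_{ac}^c)=0$. We check that the three random terms of (13) lie in $H_{ac}$ a.s.

- For $\Pi$ this is immediate.
- If $A\subset U$ has finite measure, then on $[0,1]$ the process $X^A$ is a finite sum of elements of $H_{ac}$ minus the Bochner integral $\int_Ag\,d\nu$. So $X^A\in H_{ac}$. By (15), $\mathbb E\|X^U-X^A\|\to0$ as $A\uparrow U$. Hence $X^U\in H_{ac}$.
- The sums $2^n\sum_k(\Delta_{n,k}G)^2$ increase with $n$ and have mean at most $\gamma^2$. So the derivatives of the polygonal interpolants of $G$ are a.s. bounded in $L^2[0,1]$. Taking a weak limit gives $G\in H_{ac}$.

It remains to handle $\beta$. By (a) and continuity in probability, $X$ has a right-continuous modification of locally finite variation. Since $X-\beta\in H_{ac}$, the singular part of $dX$ on $(0,1]$ is deterministic. It is therefore carried by a fixed Lebesgue null set $Z$. Fubini's theorem gives $\int|dX|(Z+u)\,du=0$. The law of $|dX|(Z+u)$ does not depend on $u$, so $|dX|(Z)=0$ a.s. Hence the singular part vanishes.

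**Step 5: proof of (c).** By (a), either side of the equivalence implies $(*)$ and $\nu(H^c)=0$. The first three terms in (13) then have integrable variation. For the last term,
$$e^{-\nu(U^c)}\int_{U^c}\|g\|\,d\nu\le\mathbb E\|\Pi\|\le\int_{U^c}\|g\|\,d\nu .$$
By (5), this integral is finite if and only if $\int_{U^c}\ell\,d\nu<\infty$. ∎

## 5. Proof of Theorem 2

Put $g_{s,v}(t)=f(s+t,v)-f(s,v)$ for $t\in\mathbb D$. By [9, Theorem 2.7], the Lévy measure $\nu$ of $X-X_0$ is the image of $ds\,\rho_v(dx)\,m(dv)$ under $(s,x,v)\mapsto xg_{s,v}$, restricted to $\mathcal E\setminus\{0\}$.

Off $\Sigma_v$, let $\tilde f(t,v)=\lim_nn\int_t^{t+1/n}f(s,v)\,ds$. This is the right-continuous representative of locally finite variation. The essential variation of $f(\cdot,v)$ on an open interval can be computed from countably many test functions. These two descriptions show that the quantities in §2.2 are measurable in $v$.

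**Lemma 8.** Fix $v$. For a.e. $s$, we have $g_{s,v}\in H$ if and only if $[s,s+1]\cap\Sigma_v=\emptyset$, and
$$\tfrac13\Lambda_{x,v}((s,s+1])\le\ell(xg_{s,v})\le\Lambda_{x,v}((s,s+1])\qquad\text{for all }x\ne0. \tag{17}$$

*Proof.* We suppress $v$. Discard the countably many $s$ for which $\Sigma$ meets $[s,s+1]$ but not $(s,s+1)$.

Let $u_n=2^{-n}\lfloor2^nu\rfloor$. Translation is continuous for local convergence in measure. So for each $R$,
$$\int_0^1\int_{-R}^R1\wedge|f(s+u_n)-f(s+u)|\,ds\,du\to0.$$
Hence, along a subsequence and for a.e. $s$, the step functions $u\mapsto f(s+u_n)$ converge to $f(s+u)$ for a.e. $u\in(0,1)$. If $g_s\in H$, these step functions are uniformly bounded and have variation at most $\|g_s\|$. Helly's theorem then gives $(s,s+1)\cap\Sigma=\emptyset$. Thus, for a.e. $s$ such that $[s,s+1]$ meets $\Sigma$, we have $g_s\notin H$ and all terms of (17) are infinite.

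For a.e. remaining $s$, we have $f=\tilde f$ on $s+([0,1]\cap\mathbb D)$, so $g_s\in H$. Then $1+\ell(xg_s)$ is the total variation of the $\mathbb R^2$-valued measure $(dt,x\,d\tilde f)$ on $(s,s+1]$. Therefore
$$\ell(xg_s)=\int_s^{s+1}\Phi(x\dot f)\,dt+|x|S((s,s+1]),$$
and (17) follows from (5). ∎

**The Poisson part.** For $s\in I_j$ we have $(s,s+1]\subset I_j\cup I_{j+1}$ and $I_j\subset(s-1,s]\cup(s,s+1]$. Hence every measure $\Lambda$ on $\mathbb R$ satisfies
$$\tfrac12\sum_j1\wedge\Lambda(I_j)\le\int1\wedge\Lambda((s,s+1])\,ds\le2\sum_j1\wedge\Lambda(I_j).$$
Also $\int\Lambda((s,s+1])\,ds=\Lambda(\mathbb R)$ for $\Lambda=\Lambda_{x,v}$. Lemma 8 now gives four facts:

- $J_f/6\le\int(1\wedge\ell)\,d\nu\le2J_f$.
- $\nu(H^c)=\int\rho_v(\mathbb R)\,\lambda(\Sigma_v+[0,1])\,m(dv)$.
- $\int\ell\,d\nu$ is finite if and only if the integral in Theorem 2(c) is finite.
- $\nu(H_{ac}^c)=0$ if and only if $\Sigma_v=\emptyset$ and $S_v=0$ for a.e. $v$ with $\rho_v\ne0$. This uses the right-continuity of $\tilde f$.

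**The Gaussian part.** We have $4^n\mathbb EG_{2^{-n}}^2=\int a_n\sigma^2\,dm$, where
$$a_n(v)=4^n\int\big(f(s+2^{-n},v)-f(s,v)\big)^2ds.$$
By the triangle inequality, $a_n(v)$ increases to a limit $a(v)$. If $a(v)<\infty$, the Cauchy–Schwarz inequality gives $\int\|g_{s,v}\|^2ds\le a(v)$. Then $\Sigma_v=\emptyset$ by Lemma 8, so $f(\cdot,v)$ is locally integrable.

The difference-quotient characterization of weak derivatives in $L^2$ now shows that $a(v)=\int\dot f(s,v)^2ds$ in all cases, with the convention of §2.2. By monotone convergence, $\gamma^2=C_f$.

Theorem 1 therefore gives Theorem 2 for $T=1$.

**General $T$.** The process $(X_{Tt})$ is a SIMMA with kernel $f(T\,\cdot,v)$ and mixing measure $Tm$. This rescaling changes $C_f$ and $J_f$ by at most constant factors. For $J_f$, this holds because $\psi(Ty)$ is comparable to $\psi(y)$, the set function $1\wedge\Lambda$ is subadditive, and each cell of either grid $\mathbb Z$, $T\mathbb Z$ meets boundedly many cells of the other. Finally, $T\lambda(T^{-1}\Sigma_v+[0,1])=\lambda(\Sigma_v+[0,T])$. ∎

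## 6. Proof of Theorem 3

Put $\xi(u)=\int\psi(ux)\,\rho(dx)\in(0,\infty]$ and $K(u)=\int(1\wedge u^2x^2)\,\rho(dx)$. We first show that
$$\limsup_{u\downarrow0}\xi(u)/K(u)=\infty. \tag{18}$$
Suppose instead that $\xi\le CK$ near 0, with $C\ge1$. Let $p(r)=\int_{|x|>r}|x|\,d\rho$, which is then finite, and let $q(r)=\int_{|x|\le r}x^2d\rho$. For large $w$ and $r=2Cw$,
$$wp(r)\le w^2\xi(1/w)\le C\int(x^2\wedge w^2)\,d\rho\le Cq(r)+\frac{Cw^2p(r)}r=Cq(r)+\tfrac12wp(r).$$
Hence $rp(r)\le4C^2q(r)$, which gives (T), a contradiction.

By (18) and $K(0+)=0$, there are $w_i\in(0,1]$ with $K(w_i)\le2^{-i}(1\wedge\xi(w_i))$. Repeat each $w_i$ exactly $\lceil1/(1\wedge\xi(w_i))\rceil$ times. This gives a sequence $(u_k)$ with
$$\sum_kK(u_k)<\infty,\qquad\sum_k1\wedge\xi(u_k)=\infty.$$
By monotone convergence, choose integers $n_k\ge1$ with
$$\int\big(n_k\wedge\psi(u_kx)\big)\,\rho(dx)\ge\tfrac12\big(1\wedge\xi(u_k)\big).$$

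Let $z_k$ be a continuous sawtooth on $[0,1/n_k]$ with slopes $\pm u_k$, vanishing at both ends. Both $B(y)$ and $K(y)$ tend to 0 as $y\to0$. So we can give $z_k$ enough teeth that $|B(z_k)|+K(z_k)\le2^{-k}$ everywhere.

Define $f_1$ by placing $n_k$ copies of $z_k$ side by side in $I_k$, for each $k\ge1$. Define $f_2$ by placing each of these same copies in its own interval $I_j$, $j\ge1$. Set both functions equal to zero elsewhere.

The two kernels are Lipschitz and $W$-integrable, and their derivatives are equimeasurable. Since $1\wedge\psi(y)=1\wedge y^2$,
$$J_{f_1}=\sum_kK(u_k)<\infty,\qquad J_{f_2}=\sum_k\int\big(n_k\wedge\psi(u_kx)\big)\,\rho(dx)=\infty.$$
Theorem 2 and stationarity give the stated path properties.

For both kernels, $D_f=\sum_k\xi(u_k)=\infty$. Both satisfy (2), because $\psi(ux)(1\wedge x^{-2})\le1\wedge u^2x^2$ for $|u|\le1$. ∎

*Remark.* Suppose also that $\int_{|x|>1}|x|\,d\rho<\infty$; an example violating (T) is $\rho(dx)=(x\log x)^{-2}1_{\{x>2\}}dx$. Then $\xi(u)=O(u)$ as $u\downarrow0$, so $\int|\dot f_1|=\sum u_k=\infty$. Hence $f_1$ violates the sufficient condition (3) of [6] as well.

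## 7. Proof of Theorem 4

We use the following case of [2, Theorem 3.1]. Under the assumptions of Theorem 4, suppose $W$ is symmetric and $X$ is a càdlàg $\mathbb F^W$-semimartingale. Then $M_t=\int_{(0,t]\times V}f(0,v)\,dW$ is well defined, and $X-X_0-M$ has finite variation. Note that $X-X_0-M$ is the process (1) with both kernels equal to $\hat f$.

Let $W'$ be an independent copy of $W$, let $X'$ be the corresponding process, and put $\bar W=W-W'$. Conditions (6) and (7) are the same for $\bar W$ as for $W$.

*Necessity.* By independence, $X$ and $X'$ remain semimartingales in the joint filtration of $W$ and $W'$. Their difference is adapted to the smaller filtration $\mathbb F^{\bar W}$. By Stricker's theorem [12], it is a semimartingale in that filtration. The quoted result, applied to $\bar W$, gives (7). Theorem 2 then gives (6) for $\hat f$.

*Sufficiency.* Choose sets $V_n\uparrow V$ of finite measure on each of which $B(f(0,v),v)$ is bounded. By (7), the limit in probability
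$$M_t=\lim_n\Big(\int_{(0,t]\times V_n}f(0,v)\,dW-t\int_{V_n}B(f(0,v),v)\,dm\Big)$$
exists, with the usual sign convention for $t<0$. It defines an $\mathbb F^W$-Lévy process on $t\ge0$.

The process $A=X-X_0-M$ has stationary increments and is continuous in probability. Its symmetrization is the SIMMA with kernel $\hat f$ and noise $\bar W$, which has finite variation by Theorem 2. By Fubini's theorem, $\mathbb P(A\in h+H)=1$ for some $h\in\mathcal E$. Lemma 5 gives $h\in H$.

So $A$ has an adapted càdlàg modification of locally finite variation, and $X=X_0+M+A$ is a semimartingale. ∎

## 8. Examples

As in [1], assume that $\sigma^2(v)+\rho_v(\mathbb R)>0$ for a.e. $v$. The symbol $\asymp$ means comparability with absolute constants. When $\Sigma_v=\emptyset$, put $F_j=F_j(v)=\int_{I_j}|\dot f|\,ds+S_v(I_j)$. By (5),
$$\Phi(|x|F_j)\le\Lambda_{x,v}(I_j)\le|x|F_j. \tag{19}$$

**Mixtures of stable noises.** Let $\sigma=0$, and let $\rho_v$ have density $c_\pm(v)|x|^{-1-\alpha(v)}$ on $\pm x>0$. We allow any measurable $\alpha:V\to(0,2)$, whereas [1, Example 4.1] requires $\inf\alpha>1$.

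By (19), $1\wedge\Lambda_{x,v}(I_j)\asymp1_{\{|x|F_j>1\}}+\Lambda_{x,v}(I_j)1_{\{|x|F_j\le1\}}$. Integrating in $x$, we find that $X$ has finite variation if and only if $\Sigma_v=\emptyset$ a.e. and
$$\int_V(c_++c_-)\sum_{j:F_j>0}F_j^\alpha\Big[\frac1\alpha+\int_{I_j}\kappa_\alpha\Big(\frac{|\dot f|}{F_j}\Big)ds+\frac{S_v(I_j)}{(1-\alpha)_+F_j}\Big]dm<\infty.$$
Here $0/0=0$, and
$$\kappa_\alpha(u)=\int_0^1\psi(uy)\,y^{-1-\alpha}dy=\frac{u^2\wedge u^\alpha}{2-\alpha}+1_{\{u>1\}}\frac{u^\alpha-u}{\alpha-1}.$$
The last fraction is read as $u\log u$ when $\alpha=1$.

**Superpositions of fractional Lévy processes.** Let $f=f_0=s_+^{\alpha(v)}$. Existence of $X$ forces $\alpha<1/2$ a.e., and [1, Example 4.2] gives necessary and sufficient conditions that do not match. We claim that $X$ has finite variation if and only if $\sigma=0$ and $\alpha\ge0$ a.e., and
$$\int_V\int_{\mathbb R}\frac{1\wedge|x|^{1/(1-\alpha(v))}}{1-2\alpha(v)}\,\rho_v(dx)\,m(dv)<\infty. \tag{20}$$

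No section has a weak derivative in $L^2(\mathbb R)$, so $C_f<\infty$ means $\sigma=0$ a.e. Also, $\Sigma_v=\emptyset$ means $\alpha(v)\ge0$. It remains to estimate $Q(x)=\sum_j1\wedge\Lambda_{x,v}(I_j)$.

If $\alpha=0$, then $Q(x)=1\wedge|x|$. Now let $0<\alpha<1/2$ and $p=1/(1-\alpha)$. Since $F_j\le1$, for $|x|\le1$ we have
$$Q(x)=\int_0^\infty\psi(x\alpha s^{\alpha-1})\,ds=|\alpha x|^p\Big(\frac1\alpha+\frac1{1-2\alpha}\Big)\asymp\frac{|x|^p}{1-2\alpha}.$$
For $j\ge1$ and $s\in I_{j-1}$, we have $f(s+1)-f(s)\ge\dot f(j+1)\ge\dot f(j)/2$. So for $|x|>1$,
$$Q(1)\le Q(x)\le1+4\int_0^\infty1\wedge x^2\big(f(s+1)-f(s)\big)^2ds.$$
The last integral is $\rho_v(dx)\,m(dv)$-integrable because $X_1$ exists. Hence $J_f<\infty$ is equivalent to (20).

**Well-balanced supOU processes.** Let $V=(0,\infty)$, $f(s,v)=e^{-v|s|}$, $f_0=0$, $\sigma=0$ and $\rho_v=\rho$. Again $F_j\le1$, so for $|x|\le1$,
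$$\sum_j1\wedge\Lambda_{x,v}(I_j)=\int\psi(xve^{-v|s|})\,ds\asymp|x|(1\wedge|x|v).$$
Thus the condition $\iint_{|x|\le1}|x|(1\wedge|x|v)\,\rho(dx)\,m(dv)<\infty$, given in [6, §2.2] as sufficient for absolute continuity, is necessary even for finite variation, for every $\rho$.
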